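\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Minimizing makespan without knowing the distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study truthful scheduling of $n$ jobs on $m$ selfish unrelated machines. The running times of each job are drawn i.i.d.\ across machines, from a distribution that depends on the job and is unknown to the scheduler. Chawla, Hartline, Malec and Sivan (STOC 2013) introduced this problem and obtained a constant approximation when $n=O(m)$ and the distributions have monotone hazard rates (MHR). For an arbitrary number of non-identical jobs, the best known prior-independent guarantee has been the $\Theta(\log m/\log\log m)$ ratio of VCG, even under MHR.

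We give a prior-independent, dominant-strategy truthful, polynomial-time mechanism with a constant ratio for every number of jobs. For $\lambda$-regular distributions its expected makespan is at most $53+56\lambda$ times the expected optimal makespan. This covers both MHR distributions ($\lambda=0$) and all regular distributions ($\lambda=1$). For arbitrary distributions, the same mechanism is within a factor $25$ of the optimum on a third of the machines. It prices each job at the lowest competing bid, and limits each machine by a ladder of price ceilings computed from the other machines' bids.

We then turn to machines that are not identically distributed. If every machine has a twin with the same distributions, per-job prices give an $O(\log m)$ approximation under MHR. Without twins, every prior-independent truthful mechanism has ratio $\Omega(m)$.
\end{abstract}

\section{Introduction}

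A scheduler who buys work from self-interested machines seldom knows how long the work takes. She can ask, but the answers are useful only if the machines gain nothing by lying. Nisan and Ronen~\cite{NR} asked how well she can then minimize the makespan. In the worst case the answer is discouraging: with $m$ machines, deterministic truthful mechanisms lose a factor $m$~\cite{CKK}, and randomized ones lose at least $(m+1)/2$~\cite{ACKKS,Li,WXZ}.

In many markets, however, the machines look alike before their running times are realized. Chawla, Hartline, Malec and Sivan~\cite{CHMS} proposed to exploit this symmetry without assuming any knowledge of the distributions. The natural candidate is VCG, which gives each job to its fastest machine. VCG places the jobs like balls in bins, and for that reason loses a factor $\Theta(\log m/\log\log m)$~\cite{GK}. Capping the number of jobs per machine repairs this when there are few jobs. When there are many, the cap must leave room for the small jobs, and so it no longer restrains the large ones. These works left open whether a constant ratio is possible for any number of non-identical jobs, even under MHR.

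We answer this question with a mechanism that has two properties:
\begin{enumerate}
\item It uses no information about the distributions, and truthful reporting is a dominant strategy.
\item For all regular distributions, its expected makespan is within a constant factor of what the scheduler could achieve if she saw all the running times.
\end{enumerate}

\subsection{Model and main results}

There are $n$ jobs and $m$ machines. Machine $i$ privately knows its time $t_{ij}$ for job $j$. The times are independent, and $t_{ij}$ has distribution $F_j$. Let $\OPT(s)$ be the expected optimal makespan on $s$ such machines, ignoring incentives.

Our main result is the Ladder Mechanism of Section~\ref{sec:ladder}. For arbitrary distributions its expected makespan is at most $25\cdot\OPT(\ceil{m/3})$ (Theorem~\ref{thm:general}). The fraction $1/3$ can be replaced by any constant below $1/2$, at the price of a larger factor (Corollary~\ref{cor:half}). For $\lambda$-regular distributions no machines need to be removed from the benchmark, and the expected makespan is at most $(53+56\lambda)\cdot\OPT(m)$ (Theorem~\ref{thm:regular}). We have not tried to optimize these constants.

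Our starting point is the approach of Aggarwal, Bhawalkar, Guruganesh and Perlroth~\cite{ABGP} to selling through intermediaries. They control a multi-dimensional agent with per-item prices given by an order statistic. They compare these prices with the first-best benchmark by taking a random subsample of the draws, and use $\lambda$-regularity to complete the comparison. A machine resembles an intermediary with one single-parameter client per job, and we follow the same plan.

Two new difficulties arise. Every job must be assigned, and a single overloaded machine ruins the objective. We therefore give each machine in one half of the market a ladder of slots. Each slot holds one job, whose price may not exceed the ceiling of the slot. The ceilings are evenly spaced entries in a sorted list computed from the competitors' bids, so their sum is comparable to an average load. The main point is that a machine then turns away at most $3/2$ jobs in expectation, whatever the number of jobs and their distributions. Only $O(m)$ jobs are left in expectation, and the other half of the market can absorb them under a simple cap.

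Section~\ref{sec:twins} allows the distributions to depend on the machine as well. We assume that the machines come in identically distributed pairs. Here our guarantee is logarithmic, and we do not know whether a constant is possible (Theorem~\ref{thm:twins}).

\subsection{Why does this matter?}

The result shows that symmetry and regularity together reduce the cost of truthfulness in scheduling from linear to constant. The scheduler does not have to estimate anything, and the machines need no beliefs about each other.

Because the mechanism ignores the prior, its guarantees also hold for mixtures of priors, by conditioning. For example, let $t_{ij}=\sigma_j x_{ij}$, where the hidden job sizes $\sigma_j$ have an arbitrary joint distribution and the $x_{ij}$ are independent of the sizes and i.i.d.\ regular. Theorem~\ref{thm:regular} applies unchanged.

Finally, the same schedule is simultaneously a constant approximation for the makespan, the total work, and every ordered weighted sum of the loads in between (Corollary~\ref{cor:weights}).

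\subsection{Related Work}

\subsubsection{Bayesian Scheduling}
The closest work is that of Chawla et al.~\cite{CHMS}. Their bounded overload mechanism is within $200n/m$ of $\OPT(m/2)$, and within $800n/m$ of $\OPT(m)$ under MHR. For identically distributed jobs they give a two-stage mechanism, which first filters out small jobs using a reserve that depends on the prior. It is within $O(\sqrt{\log m})$ of $\OPT(m/3)$. With other parameters it is within $O((\log\log m)^2)$ of $\OPT(m)$, under MHR and for $n\ge m\log m$. We keep their two-stage structure and their second stage. Our first stage is new.

Giannakopoulos and Kyropoulou~\cite{GK} prove that VCG has ratio $O(\log m/\log\log m)$ for all distributions, and that this is tight even under MHR. They obtain constants in special cases, such as $n\ge m\ln m$ identically distributed jobs with a continuous MHR distribution. For known priors, Daskalakis and Weinberg~\cite{DW} approximate the best Bayesian truthful mechanism within a factor $2$, which gives no comparison with the optimal makespan. See also Mu'alem~\cite{Mualem} for recent work on gaps and augmentation in Bayesian scheduling.

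\subsubsection{Simple and Prior-Independent Mechanisms}
Comparing a simple mechanism with the optimum of a smaller market goes back to Bulow and Klemperer~\cite{BK}. Duplicate agents appear in Hartline and Roughgarden~\cite{HR}, and Dhangwatnotai et al.~\cite{DRY} use one agent's bid as a sample for another. Offering each agent a menu built on the best competing bids is familiar from multi-item auctions~\cite{Yao}. Our bound on the sum of the ceilings is the sorting argument used in the rounding of Shmoys and Tardos~\cite{ST}.

\section{Model}\label{sec:model}

There are $m\ge2$ machines and $n$ jobs. The running times $t_{ij}\ge0$ are independent, and until Section~\ref{sec:twins} we assume $t_{ij}\sim F_j$. A schedule assigns every job to exactly one machine. The load of a machine is its total running time on its jobs, and the makespan is the largest load.

\medskip\noindent{\bf The scheduler's problem.}
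A mechanism maps the reported times to a schedule and payments. A machine's utility is its payment minus its true load. The mechanism is \emph{truthful} if reporting the true vector in $\R_+^n$ maximizes this utility, for all reports of the others and all outcomes of the mechanism's coins. It is \emph{individually rational} if a truthful machine never has negative utility. It is \emph{prior-independent} if it does not depend on the distributions. VCG gives each job to the lowest bidder and pays the second-lowest bid.

\begin{definition}[Order statistics]
Let $T_j^{(r:s)}$ be the $r$-th smallest of $s$ independent draws from $F_j$, taken independently for different jobs. For a nonnegative vector $x$, let $\Top_\ell(x)$ be the sum of its $\ell$ largest entries, or of all entries if there are fewer. Define
\[
W(s)=\sum_{j}\E\big[T_j^{(1:s)}\big],\qquad
M_\ell(s)=\E\big[\Top_\ell\big(T_1^{(1:s)},\dots,T_n^{(1:s)}\big)\big].
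\]
\end{definition}

\noindent{\bf Makespan benchmark.}
The makespan is $\Top_1(\load)$. A reader interested only in the makespan may set $\ell=1$ throughout. We use two standard lower bounds.

\begin{lemma}\label{lem:lower}
For $\ell\le s$, every scheduling rule on $s$ machines satisfies
\[
\E[\Top_\ell(\load)]\ge\max\{\ell W(s)/s,\ M_\ell(s)\}.
\]
In particular, $\OPT(s)\ge\max\{W(s)/s,\ M_1(s)\}$.
\end{lemma}
\begin{proof}
Every job takes at least its minimum time. The $\ell$ largest loads carry at least an $\ell/s$ fraction of the total work. Also, the $\ell$ jobs with the largest minimum times lie on at most $\ell$ machines.
\end{proof}

\subsubsection*{Distributional Assumptions}

Let $\psi_\lambda(u)=(e^{\lambda u}-1)/\lambda$ for $\lambda\in(0,1]$, and let $\psi_0(u)=u$.

\begin{definition}[$\lambda$-regularity]
A distribution is $\lambda$-regular if it is the law of $G(\psi_\lambda(\xi))$, where $\xi$ is exponential with mean $1$ and $G:\R_+\to\R_+$ is continuous, nondecreasing and concave. The cases $\lambda=0$ and $\lambda=1$ are called MHR and regular.
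\end{definition}

This includes the usual notion, in which $F$ has a positive density $f$ on an interval and $\lambda v-(1-F(v))/f(v)$ is nondecreasing. Indeed, that condition makes $\psi_\lambda(-\ln(1-F))$ convex on the support~\cite[Proposition~1]{SS}, and $G$ is its inverse. Our definition also admits point masses. Since $\psi_\lambda$ is an increasing concave function of $\psi_1$, every $\lambda$-regular distribution is regular.

The Ladder Mechanism's guarantee for regular distributions rests on two facts, proved in Appendix~\ref{app:facts}.

\begin{fact}\label{fact:third}
If $F_j$ is regular and $4\le a\le m$, then
$\E[T_j^{(3:a)}]\le\frac{3(m-1)}{a-3}\,\E[T_j^{(1:m)}]$.
\end{fact}

\begin{fact}\label{fact:top}
If every $F_j$ is $\lambda$-regular and $2\le k\le m$, then
$M_\ell(k)\le\frac mk M_\ell(m)+\frac{\lambda(m-k)}{k(k-1)}\,W(m)$.
\end{fact}

\section{The importance of linking the jobs}\label{sec:linking}

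In the setting of~\cite{ABGP}, separate prices for the items are enough. This section shows that they are not enough for the makespan. Call a mechanism \emph{job-by-job} if it is a distribution over deterministic rules in which the machine receiving job $j$ depends only on $j$ and the reports for $j$. This class contains VCG with any job-specific weights or discounts.

\begin{proposition}\label{prop:separate}
For every sufficiently large $m$ there is a number of jobs for which the following hold.
\begin{enumerate}
\item There is a prior on which every job-by-job mechanism, even one that knows the prior, has expected makespan $\Omega(\log m/\log\log m)\cdot\OPT(\ceil{m/3})$.
\item Every prior-independent job-by-job mechanism has expected makespan $\Omega(\log m/\log\log m)\cdot\OPT(m)$ on some MHR prior.
\end{enumerate}
\end{proposition}

The proof, in Appendix~\ref{app:separate}, hides a sparse random set of large jobs among many trivial ones. To spread the large jobs, a mechanism must let the assignment of one job depend on the reports for others. Our mechanism does so by restricting which bundles a machine may take at the per-job prices.

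\section{The Ladder Mechanism}\label{sec:ladder}

This section defines the mechanism and proves its guarantees. We start with a comparison of order statistics that holds for every distribution. It adapts the subsampling argument of~\cite{ABGP}. There a random subsample should hit the best draws, and here it should miss them.

\begin{lemma}\label{lem:subsample}
If $1\le k\le a-2$, then
\[
\E\big[T_j^{(3:a)}\big]\le\frac{a(a-1)}{(a-k)(a-k-1)}\,\E\big[T_j^{(1:k)}\big].
\]
\end{lemma}
\begin{proof}
Take $a$ draws and mark the two smallest, breaking ties arbitrarily. Choose $k$ of the draws uniformly at random. Their minimum has the law of $T_j^{(1:k)}$. Conditional on the $a$ values, the chosen set misses both marked draws with probability $\frac{(a-k)(a-k-1)}{a(a-1)}$. In that event its minimum is at least the third smallest value.
\end{proof}

\begin{definition}[Ladder Mechanism]\label{def:ladder}
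The parameters are integers $a,k$ with $2\le k\le\min\{a-2,\,m-a\}$. Let $A$ be the first $a$ machines, let $B$ be the rest, and put $h=|B|-k+1$.

\emph{First stage.} The \emph{leader} of a job is the machine in $A$ with the lowest report for it. Ties are broken by a uniformly random priority order, drawn independently for each job. For each $i\in A$:
\begin{enumerate}
\item Let $p_{ij}$ and $z_{ij}$ be the lowest and the second-lowest report for job $j$ in $A\setminus\{i\}$. The \emph{price} of job $j$ for machine $i$ is $p_{ij}$.
\item Sort $z_{i1},\dots,z_{in}$ as $z_i[1]\ge\dots\ge z_i[n]$. Machine $i$ has slots $q=1,\dots,\floor{2n/a}$. Slot $q$ has \emph{ceiling} $c_{iq}=z_i[\ceil{qa/2}]$.
\item A set of jobs is \emph{admissible} for $i$ if its jobs can be put in distinct slots so that each job's price is at most the ceiling of its slot.
\item Scan the jobs led by $i$ in decreasing order of price minus reported time. Keep a job if the kept set remains admissible. Machine $i$ receives the kept jobs and is paid their prices.
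\end{enumerate}

\emph{Second stage.} Let $R$ be the set of unassigned jobs and let $\kappa=\ceil{|R|/h}$. Assign $R$ to $B$ so as to minimize the total reported work, with at most $\kappa$ jobs per machine. Pay each $i\in B$ the minimum total work of such an assignment to $B\setminus\{i\}$, minus the work of the other machines of $B$ in the chosen assignment.

\emph{Default parameters.} For $m\ge54$ take $a=\ceil{m/2}$ and $k=\ceil{m/3}$. For $m\le53$ run VCG instead.
\end{definition}

Randomness is used only for ties. For atomless distributions any fixed priority order gives the same guarantees, and the mechanism is then deterministic.

\begin{proposition}\label{prop:truthful}
The Ladder Mechanism is prior-independent, truthful and individually rational, and runs in polynomial time.
\end{proposition}
\begin{proof}
Consider $i\in A$. Its prices and admissible sets do not depend on its report, and it takes no part in the second stage. It therefore suffices to show that a truthful report gives it an admissible set $S$ maximizing $\sum_{j\in S}(p_{ij}-t_{ij})$.

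The admissible sets are the independent sets of a transversal matroid. Under a truthful report, $p_{ij}-t_{ij}\ge0$ for the jobs that $i$ leads, and $p_{ij}-t_{ij}\le0$ for all other jobs. Step 4 is the matroid greedy algorithm on the jobs that $i$ leads, so it finds an optimal set. The empty set is admissible, so the utility is nonnegative.

The set $R$ and the cap $\kappa$ do not depend on the reports of $B$. For these machines the second stage is thus a VCG mechanism with Clarke payments over a fixed set of assignments, which is truthful and individually rational. The payments are well defined because $(|B|-1)\kappa\ge h\kappa\ge|R|$. Both stages reduce to bipartite matching computations.
\end{proof}

From now on the reports are truthful. The analysis has three steps: we bound the loads in $A$, the number of jobs passed to $B$, and the running times of those jobs.

\begin{lemma}\label{lem:load}
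Let $t_j^{(3)}$ be the third smallest time for job $j$ in $A$. Every machine in $A$ has load at most $\frac2a\sum_j t_j^{(3)}$.
\end{lemma}
\begin{proof}
Each job received by $i$ has $t_{ij}\le p_{ij}$, so the load is at most $\sum_q c_{iq}$. Since the list $z_i[\cdot]$ is nonincreasing,
\[
\sum_q c_{iq}\le\sum_q\frac2a\int_{(q-1)a/2}^{qa/2}z_i[\ceil{u}]\,du\le\frac2a\sum_j z_{ij}.
\]
Finally, the second smallest time in $A\setminus\{i\}$ is at most the third smallest in $A$.
\end{proof}

The next lemma is the heart of the argument. The prices and ceilings of a machine are correlated with the jobs that it leads. We get around this by comparing both with a list that is symmetric in the machines.

\begin{lemma}\label{lem:leftover}
For all distributions and every number of jobs, $\E|R|\le 3a/2$.
\end{lemma}
\begin{proof}
Let $y_j$ be the second smallest time for job $j$ in $A$. Permuting the machines of $A$ in the data of one job preserves both $y_j$ and the joint law of the times and priorities. Different jobs are independent. Hence, conditional on $(y_1,\dots,y_n)$, the leaders are independent and uniform in $A$. Condition on this vector, and relabel the jobs so that $y_1\ge\dots\ge y_n$.

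Fix $i\in A$. We have $z_{ij}\ge y_j$ for every $j$, and so $z_i[j]\ge y_j$ for every $j$. If $i$ leads $j$, then $p_{ij}=y_j$. Such a job fits in every slot $q\le2j/a$, because then $\ceil{qa/2}\le j$ and
\[
c_{iq}\ge z_i[j]\ge y_j=p_{ij}.
\]

For the analysis, scan the jobs led by $i$ in increasing order of index. Put job $j$ in the first unused slot if that slot has index at most $2j/a$, and otherwise discard it. Let $D$ be the number of discarded jobs. The retained set is admissible. The set chosen by the mechanism is a maximal admissible subset of the jobs led by $i$, so by the matroid property it has maximum cardinality. Machine $i$ therefore contributes at most $D$ jobs to $R$.

Let $N_j$ be the number of jobs among $1,\dots,j$ that $i$ leads. If $j$ is the last discarded job, then exactly $\floor{2j/a}$ slots are in use when it is scanned. Thus
\[
D=N_j-\floor{2j/a}<N_j-2j/a+1.
\]
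It follows that for each integer $d\ge0$, the event $D\ge d+1$ implies $\max_j(N_j-2j/a)>d$.

The process $3^{N_j-2j/a}$ starts at $1$. It is a nonnegative supermartingale, since each step multiplies it by an independent factor with mean
\[
(1+2/a)\,3^{-2/a}\le(e/3)^{2/a}\le1.
\]
The maximal inequality gives $\P[D\ge d+1]\le3^{-d}$, and so $\E D\le3/2$. Summing over $i\in A$ completes the proof.
\end{proof}

For the second stage we shorten the last-entry argument of~\cite{CHMS}. As there, the final step is a correlation gap bound~\cite{ADSY,Yan}, whose proof we include.

\begin{lemma}\label{lem:second}
Let $\tau_j$ be the running time of $j\in R$ on the machine that receives it. Conditional on all the data of the first stage,
\[
\E\big[\Top_\ell\big((\tau_j)_{j\in R}\big)\big]\le\frac e{e-1}\,M_\ell(k).
\]
\end{lemma}
\begin{proof}
The conditioning fixes $R$ and $\kappa$, and does not affect the times in $B$. Assume $R\neq\emptyset$. For $S\subseteq R$, let $C(S)$ be the least total work of an assignment of $S$ to $B$ with cap $\kappa$.

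Fix $j\in R$. Choose an optimal assignment of $R\setminus\{j\}$ without looking at the times of $j$ in $B$. It has at most $(|R|-1)/\kappa<h$ full machines, so at least $|B|-h+1=k$ machines have room. Let $K_j$ be the first $k$ of them. We can delete $j$ from the mechanism's assignment, and we can add $j$ to the assignment just chosen. These two operations give
\[
C(R\setminus\{j\})+\tau_j\le C(R)\le C(R\setminus\{j\})+\min_{i\in K_j}t_{ij}.
\]
Since $K_j$ is independent of the times of $j$ in $B$, we get $\P[\tau_j>y]\le\P[T_j^{(1:k)}>y]$ for all $y$.

Let $\mu(y)=\sum_{j=1}^n\P[T_j^{(1:k)}>y]$. For any nonnegative vector $x$,
\[
\Top_\ell(x)=\int_0^\infty\min\{\ell,\,|\{j:x_j>y\}|\}\,dy.
\]
By Jensen's inequality, the expectation in the lemma is at most $\int_0^\infty\min\{\ell,\mu(y)\}\,dy$.

To bound $M_\ell(k)$ from below, put each job independently in one of $\ell$ uniformly random groups. The number of groups containing a job with $T_j^{(1:k)}>y$ is at most $\min\{\ell,|\{j:T_j^{(1:k)}>y\}|\}$. By independence, its expectation is at least
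\[
\ell\big(1-e^{-\mu(y)/\ell}\big)\ge(1-1/e)\min\{\ell,\mu(y)\}.
\]
Integrating over $y$ proves the lemma.
\end{proof}

We now combine the three steps. Any $\ell$ machines of $B$ hold at most $\kappa\ell$ jobs, so their total load is at most $\kappa\Top_\ell(\tau)$. The cap $\kappa$ is determined by the first stage, and $\kappa\le1+(|R|-1)/h$. Lemmas~\ref{lem:load}--\ref{lem:second} therefore give
\begin{equation}\label{eq:master}
\E[\Top_\ell(\load)]\le\frac{2\ell}a\sum_j\E\big[T_j^{(3:a)}\big]+\gamma M_\ell(k),
\qquad
\gamma=\frac e{e-1}\left(1+\frac{3a/2-1}h\right).
\end{equation}
With the default parameters, $a\le(m+1)/2$ and $h\ge(m-1)/6$. For $m\ge54$ this yields
\begin{equation}\label{eq:gamma}
\gamma\le\frac e{e-1}\left(\frac{11}2+\frac3{m-1}\right)\le8.8.
\end{equation}

\begin{theorem}\label{thm:general}
For every $n$ and all distributions $F_1,\dots,F_n$, the Ladder Mechanism has expected makespan at most $25\cdot\OPT(\ceil{m/3})$.
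\end{theorem}
\begin{proof}
Let $k=\ceil{m/3}$. If $m\le53$, the expected makespan of VCG is at most $W(m)\le W(k)\le k\,\OPT(k)$, and $k\le18$.

For any valid parameters, \eqref{eq:master} and Lemmas~\ref{lem:lower} and~\ref{lem:subsample} bound the expected makespan by
\begin{equation}\label{eq:general}
\left(\frac{2k(a-1)}{(a-k)(a-k-1)}+\gamma\right)\OPT(k).
\end{equation}
The default parameters satisfy $k\le(m+2)/3$, $a-1\le(m-1)/2$ and $a-k\ge(m-4)/6$. For $m\ge54$, the first term is therefore at most
\[
\frac{12(m+2)(m-1)}{(m-4)(m-10)}\le16.2.
\]
Adding \eqref{eq:gamma} gives $25$.
\end{proof}

\begin{theorem}\label{thm:regular}
For every $n$, every $\lambda\in[0,1]$ and all $\lambda$-regular distributions $F_1,\dots,F_n$, the Ladder Mechanism has expected makespan at most $(53+56\lambda)\cdot\OPT(m)$. More generally, for every $\ell\le m$,
\[
\E[\Top_\ell(\load)]\le(53+56\lambda)\max\{\ell W(m)/m,\ M_\ell(m)\}.
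\]
\end{theorem}
\begin{proof}
Write $\beta$ for the maximum on the right. If $m\le53$, the expected total work of VCG is $W(m)\le53\beta$. Now let $m\ge54$. Fact~\ref{fact:third} and $a\ge m/2$ give
\[
\frac{2\ell}a\sum_j\E\big[T_j^{(3:a)}\big]\le\frac{6m(m-1)}{a(a-3)}\,\beta\le\frac{24(m-1)}{m-6}\,\beta\le26.5\,\beta.
\]
Fact~\ref{fact:top} and $k\ge m/3$ give
\[
M_\ell(k)\le\left(3+\frac{6m}{m-3}\,\lambda\right)\beta\le(3+6.36\lambda)\,\beta.
\]
By \eqref{eq:master} and \eqref{eq:gamma}, the total factor is at most $26.5+8.8(3+6.36\lambda)\le53+56\lambda$. For $\ell=1$, Lemma~\ref{lem:lower} gives $\beta\le\OPT(m)$.
\end{proof}

We close the section with two consequences. The first moves the benchmark of Theorem~\ref{thm:general} towards half of the machines.

\begin{corollary}\label{cor:half}
For every $\varepsilon\in(0,1/6]$ there is a prior-independent truthful mechanism whose expected makespan is at most $3\varepsilon^{-2}\cdot\OPT(\ceil{(1/2-\varepsilon)m})$ for all distributions.
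\end{corollary}
\begin{proof}
Let $k=\ceil{(1/2-\varepsilon)m}$. If $m<4/\varepsilon$, VCG has factor at most $k\le m\le3\varepsilon^{-2}$. Otherwise use Definition~\ref{def:ladder} with $a=\ceil{m/2}$. Both $a-k-1$ and $h$ are at least $\varepsilon m/2$, and both $k$ and $a-1$ are at most $m/2$. The factor in \eqref{eq:general} is at most
\[
\frac2{\varepsilon^2}+\frac e{e-1}\left(1+\frac3{2\varepsilon}\right)\le\frac3{\varepsilon^2}.\qedhere
\]
\end{proof}

The second treats other objectives, by the telescoping that~\cite{ABGP} applies to items of different weights.

\begin{corollary}\label{cor:weights}
Let $\eta_1\ge\dots\ge\eta_m\ge0$. Define the cost of a schedule as $\sum_\ell\eta_\ell\load_{(\ell)}$, where $\load_{(\ell)}$ is the $\ell$-th largest load. For $\lambda$-regular distributions, the expected cost of the Ladder Mechanism is at most $53+56\lambda$ times the expected optimal cost.
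\end{corollary}
\begin{proof}
With $\eta_{m+1}=0$, the cost equals $\sum_\ell(\eta_\ell-\eta_{\ell+1})\Top_\ell(\load)$. Apply Theorem~\ref{thm:regular} to the mechanism and Lemma~\ref{lem:lower} to the optimal rule, term by term.
\end{proof}

\section{Scheduling on non-identical machines}\label{sec:twins}

Now let $t_{ij}\sim F_{ij}$, where the distribution may depend on the machine. Chawla et al.~\cite{CHMS} list non-identically distributed agents as a challenge that their work does not address. Some assumption is needed. Point masses can encode any instance, so without one the linear lower bounds of~\cite{CKK,ACKKS,Li,WXZ} apply to every prior-independent mechanism.

\medskip\noindent{\bf Condition on the machines.}
There are $m\ge2$ known pairs of machines. The machines of pair $i$ have times $t_{ij}$ and $t'_{ij}$, both drawn from $F_{ij}$, and all times are independent. Let $\OPT_1$ be the expected optimal makespan using one machine from each pair. Let $\OPT_2$ be the expected optimal makespan using all $2m$ machines.

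\medskip
We again take prices from other machines' bids. We run the online algorithm of Aspnes et al.~\cite{AAFPW} on the reports $t'$, and use its current state to assign each job according to $t$. The comparison between the two runs is a standard decoupling argument for tangent sequences~\cite{dlPG}.

Let $O_j$ be the least $\Lambda$ such that jobs $1,\dots,j$ have a fractional assignment under $t'$ that has all loads at most $\Lambda$ and uses only times at most $\Lambda$. This is the relaxation of~\cite{LST}. It is nondecreasing in $j$, and $\E O_n\le\OPT_1$.

\begin{definition}[Twin Mechanism]
Process the jobs in order, in phases. A phase has a guess $\Lambda$ and virtual loads $L_1,\dots,L_m$, which start at zero. The first guess is $0$. Put $w_i=(3/2)^{L_i/\Lambda}$, or $w_i=1$ if $\Lambda=0$.

Call a vector $x\in\R_+^m$ \emph{ordinary} if some $x_i\le\Lambda$, and \emph{exceptional} otherwise. For an ordinary vector, the current rule selects the index minimizing $w_ix_i$ among those with $x_i\le\Lambda$. For an exceptional vector, it selects the index minimizing $x_i$. Ties go to the lower index. For job $j$:
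\begin{enumerate}
\item Apply the rule to $(t_{ij})_i$. Give the job to the first machine of the selected pair, and pay it the supremum of the reports with which it would be selected.
\item Apply the same rule to $(t'_{ij})_i$. If this vector is ordinary and $i$ is selected, add $t'_{ij}$ to $L_i$.
\item If $O_j>\Lambda$, start a new phase with guess $2O_j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:twins}
The Twin Mechanism is deterministic, prior-independent, truthful and individually rational. For all distributions its expected makespan is at most $28\ln(3m)\cdot\OPT_1$. For MHR distributions it is at most $112\ln(3m)\cdot\OPT_2$.
\end{theorem}
\begin{proof}
The second machine of each pair receives no work and no payment. The rule for each job depends only on $t'$, and a selected machine remains selected if it lowers its report. The first machine of each pair thus faces a finite price for each job that does not depend on any of its reports. This gives truthfulness and individual rationality.

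Each guess is more than twice the previous one, and all are at most $2O_n$. Hence the guesses sum to at most $4O_n$.

\emph{Exceptional jobs.} If $(t'_{ij})_i$ is exceptional, then $O_j\ge\min_i t'_{ij}>\Lambda$. The phase ends, and this minimum is at most half the next guess. These minima therefore sum to at most $2O_n$. Given the earlier jobs, $(t_{ij})_i$ and $(t'_{ij})_i$ have the same law. So the expected total work on jobs with exceptional $(t_{ij})_i$ is at most $2\,\E O_n$.

\emph{Virtual loads.} Ordinary jobs take no time when $\Lambda=0$, so consider a phase with $\Lambda>0$. Under $t'$, its jobs other than the last have a fractional assignment $(x_{ij})$ whose times and loads are at most $\Lambda$. Let $w_i^*$ be the weights after these jobs, and let $\Phi=\sum_iw_i^*$.

We have $(3/2)^u\le1+u/2$ for $u\in[0,1]$. By the selection rule, each such job $j$ increases $\sum_iw_i$ by at most $\frac12\sum_ix_{ij}w_i^*t'_{ij}/\Lambda$. Summing gives $\Phi\le m+\Phi/2$, so $\Phi\le2m$. The last job adds at most $\Lambda$ to one virtual load. At the end of the phase we therefore have
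\begin{equation}\label{eq:virtual}
L_i\le\Lambda\log_{3/2}(3m)\qquad\text{for every }i.
\end{equation}

\emph{Real loads.} Let $N_i$ be the work that pair $i$ receives in this phase from jobs with ordinary $(t_{ij})_i$. Given the earlier jobs, the next increments of $N_i/\Lambda$ and $L_i/\Lambda$ are i.i.d.\ variables $U,U'\in[0,1]$. If their mean is $\mu$, convexity gives
\[
\E\big[(3/2)^U2^{-U'}\big]\le(1+\mu/2)(1-\mu/2)\le1.
\]
Thus $Z_i=(3/2)^{N_i/\Lambda}2^{-L_i/\Lambda}$ is a supermartingale during the phase. The phase starts and ends at bounded stopping times. Conditional on the history at its start, the final values satisfy $\E\sum_iZ_i\le m$, and so $\E\max_i\ln Z_i\le\ln m$. Together with \eqref{eq:virtual}, this gives the conditional bound
\[
\E\max_iN_i\le\frac{\ln m+\ln2\cdot\log_{3/2}(3m)}{\ln(3/2)}\,\Lambda\le6.7\ln(3m)\,\Lambda.
\]
Summing over the phases and adding the exceptional work, the expected makespan is at most
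\[
(26.8\ln(3m)+2)\,\E O_n\le28\ln(3m)\cdot\OPT_1.
\]

Finally, suppose the distributions are MHR. One draw has the law of $G(\xi)$, the minimum of two has the law of $G(\xi/2)$, and $G(\xi)\le2G(\xi/2)$. Hence $\OPT_1$ is at most twice the expected optimal makespan for the times $\min\{t_{ij},t'_{ij}\}$. Merging the jobs of each pair in an optimal schedule shows that the latter is at most $2\,\OPT_2$.
\end{proof}

\section{Open problems}

\noindent{\bf More than half of the machines:} For arbitrary distributions, Corollary~\ref{cor:half} competes with any constant fraction of the machines below $1/2$. Can a prior-independent truthful mechanism be within a constant of $\OPT(\ceil{(1-\varepsilon)m})$? Our analysis stops at $1/2$ because each of the two disjoint groups must be at least as large as the benchmark market.

\medskip\noindent{\bf A constant for non-identical machines:} Can the logarithm in Theorem~\ref{thm:twins} be removed, perhaps with more copies of each machine? Lemma~\ref{lem:leftover} needs the leader of each job to be uniform, which fails in that setting.

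\medskip\noindent{\bf Correlated jobs:} We allow hidden job sizes but not hidden machine speeds. If one machine is fast on all jobs at once, it leads most of them and the first stage may pass on too many. It would be interesting to find the best prior-independent ratio when the machines' type vectors are i.i.d.\ with arbitrary correlation across jobs.

\appendix

\section{Missing proofs from Section~\ref{sec:model}}\label{app:facts}

Both proofs use Chebyshev's integral inequality. If $\nu$ is a finite nonzero measure on $(0,\infty)$, $g\ge0$ is nonincreasing and $\rho\ge0$ is nondecreasing, then
\begin{equation}\label{eq:cheb}
\int g\rho\,d\nu\le\frac{\int\rho\,d\nu}{\int d\nu}\int g\,d\nu.
\end{equation}

\begin{proof}[Proof of Fact~\ref{fact:third}]
Write a draw from $F_j$ as $G(V)$, where $V=\psi_1(\xi)$, so that $\P[V>y]=1/(1+y)$. The $r$-th smallest of $s$ copies of $V$ has the law of $U/(1-U)$ with $U\sim\mathrm{Beta}(r,s-r+1)$. Hence $\E V^{(r:s)}=r/(s-r)$ for $r<s$. The ratio
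\[
\rho(y)=\frac{\P[V^{(3:a)}>y]}{\P[V^{(1:m)}>y]}=(1+y)^{m-a}\left(1+ay+\binom a2y^2\right)
\]
is nondecreasing. Let $d\nu=\P[V^{(1:m)}>y]\,dy$. Then
\[
\frac{\int\rho\,d\nu}{\int d\nu}=\frac{\E V^{(3:a)}}{\E V^{(1:m)}}=\frac{3(m-1)}{a-3}\ge1.
\]
Moreover,
\[
\E\big[T_j^{(3:a)}\big]=G(0)+\int G'\rho\,d\nu,\qquad
\E\big[T_j^{(1:m)}\big]=G(0)+\int G'\,d\nu.
\]
Since $G(0)\ge0$ and $G'$ is nonnegative and nonincreasing, \eqref{eq:cheb} proves the claim.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:top}]
Write $\psi=\psi_\lambda$, and let $G_j$ be the concave function representing $F_j$. Take independent exponentials $\xi_j$ with mean $1$. Then $X_j=G_j(\psi(\xi_j/m))$ has the law of $T_j^{(1:m)}$, and $Y_j=G_j(\psi(\xi_j/k))$ has the law of $T_j^{(1:k)}$.

The ratio $\rho(u)=\psi(u/k)/\psi(u/m)$ is nondecreasing and at least $m/k$. For $\lambda=0$ it equals $m/k$. For $\lambda>0$ it is the slope of the chord of the convex function $x^{m/k}$ between $1$ and $e^{\lambda u/m}$.

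Because $G_j$ is concave and nonnegative, $G_j(y)/y$ is nonincreasing. Therefore
\[
Y_j\le\rho(\xi_j)X_j=\frac mkX_j+\Delta_j,\qquad\text{where }\Delta_j=\left(\rho(\xi_j)-\frac mk\right)X_j\ge0.
\]
Apply \eqref{eq:cheb} with $d\nu=\psi(u/m)e^{-u}\,du$ and $g(u)=G_j(\psi(u/m))/\psi(u/m)$. Since $\E\psi(\xi_j/s)=1/(s-\lambda)$ for $s>\lambda$, we get $\E[\rho(\xi_j)X_j]\le\frac{m-\lambda}{k-\lambda}\E X_j$. It follows that
\[
\E\Delta_j\le\left(\frac{m-\lambda}{k-\lambda}-\frac mk\right)\E X_j
=\frac{\lambda(m-k)}{k(k-\lambda)}\,\E X_j\le\frac{\lambda(m-k)}{k(k-1)}\,\E X_j.
\]
To conclude, take expectations in $\Top_\ell(Y)\le\frac mk\Top_\ell(X)+\sum_j\Delta_j$.
\end{proof}

\section{Missing proofs from Section~\ref{sec:linking}}\label{app:separate}

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
Let $r$ be the largest integer with $r^{3r}\le m$, so that $r=\Theta(\log m/\log\log m)$. Take $n=2rm$. Call a job \emph{heavy} if it takes time $1$ on every machine.

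Fix a deterministic job-by-job rule. The \emph{host} of a job is the machine that receives it when it is heavy. Split the jobs of each host into groups of $r$, leaving fewer than $r$ jobs per host unused. This gives at least $m$ disjoint groups.

Suppose that the jobs are heavy independently, each with probability at least $r^{-3}$. A group then consists entirely of heavy jobs with probability at least $1/m$, and some group does so with probability at least $1-1/e$. The expected makespan is thus at least $(1-1/e)r$. By averaging, the same holds for randomized job-by-job mechanisms.

For the first claim, let $k=\ceil{m/3}$. Let each time equal $1$ with probability $r^{-1/k}$, and $0$ otherwise. A job is heavy with probability $r^{-m/k}\ge r^{-3}$. On $k$ machines, the expected number of jobs with no zero time is $n/r=2m$. Spreading them evenly gives $\OPT(k)\le1+2m/k\le7$.

For the second claim, choose the prior at random. Independently for each job, let $F_j$ be the point mass at $1$ with probability $1/r$, and the point mass at $0$ otherwise. Averaged over this choice, $\OPT(m)$ is at most $3$, while the mechanism's expected makespan is at least $(1-1/e)r$. Both vanish when all the times are zero. Hence the ratio is at least $(1-1/e)r/3$ on one of these priors with $\OPT(m)>0$.
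\end{proof}

\end{document}
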